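\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Real curves of arbitrary genus relative to the toric boundary and their abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove lower bounds, in every genus and on every toric surface, for the number of real curves of large even degree through prescribed points on the boundary of the positive quadrant and through generic real points of the big torus, the latter lying in any quadrants. The bounds are factorial in the number of points. For plane curves of fixed genus they agree with the complex count up to an exponential factor. They come from new invariants modulo $2$ attached to index diagrams of maximal curves, which we compute tropically.
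\end{abstract}

{\bf MSC-2020 classification:} Primary 14N10, Secondary 14P25, 14M25, 14T90

\section{Introduction}

Welschinger invariants \cite{W} guarantee that any generic configuration of $3d-1$ real points in the plane lies on real rational curves of degree $d$. In the logarithmic scale, these curves are as numerous as the complex ones \cite{IKS2}. In positive genus the same signed count depends on the points \cite[Theorem 3.1]{IKS1}. Invariance survives near the tropical limit (see \cite{SS} for recent results), but this gives no information on other configurations.

E.~Shustin \cite{Sh} restored invariance in some positive genera by placing the ovals of the counted curves in different components of a real surface. I.~Itenberg and E.~Shustin \cite{IS1,IS2} combined this idea with G.~Mikhalkin's enumeration relative to the toric boundary \cite{Mi}. Their curves are tangent to the boundary at fixed points, so that the quadrants behave like separate components. They treat genus $1$ under a condition on the quadrant, and genus $2$ in the plane. The approach stops there \cite[Remark 3.1]{IS2}.

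The goal of this paper is to obtain lower bounds for the relative problem in all genera, with no condition on the quadrants and with or without tangency.

Let $P$ be a non-degenerate convex lattice polygon, $\Tor(P)$ its toric surface with the standard real structure, and $\mathcal L_P$ the tautological line bundle. Let $m\in\{1,2\}$. We consider curves in $|\mathcal L_P^{\otimes 2d}|$ that meet the toric boundary at $n$ fixed points, each time with one branch and with multiplicity $m$. Thus $mn$ is the lattice perimeter of $2dP$. A {\it positive Menelaus configuration} is a set of $n$ distinct such points on the boundary of the positive quadrant that satisfy the necessary relation (\ref{men}) below. A real curve of geometric genus $g$ is {\it maximal} if the real part of its normalization has $g+1$ components.

The {\bf first main result} is the following.

\begin{theorem}\label{main}
There are positive constants $c,C,d_0$, depending only on $P$, with the following property. Let $d\ge d_0$ and $0\le g\le cd$, and fix any positive Menelaus configuration. Then, for all $(w_1,\dots,w_g)\in((\R^\times)^2)^g$ outside a proper algebraic subset, at least
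$$(n+g)!\,/\,C^{d}$$
irreducible maximal real curves of genus $g$ in $|\mathcal L_P^{\otimes 2d}|$ match the configuration and pass through $w_1,\dots,w_g$.
\end{theorem}

For $m=2$ these are the boundary conditions of \cite{IS1,IS2} with simple tangencies. For $m=1$ and the plane, the theorem concerns curves of degree $2d$ through $2d$ points on each side of a triangle and through $g$ further generic real points. By \cite[Theorem 1]{Z}, for fixed $g$ at most $(6d+g)!\,C_g^d$ complex curves of degree $2d$ and genus $g$ pass through $6d+g-1$ generic points. So in this case the bound is optimal up to an exponential factor.

The {\bf second main result} is the invariance statement behind the bound (Theorems \ref{inv} and \ref{odd}). The quantum index of \cite{Mi} is the signed area of a closed lattice line, the index diagram. We fix the whole diagram, together with a lattice point for each oval. Distinct lattice points keep the ovals from merging, and so take over the role of the quadrants. It remains to keep groups of ovals from escaping to the toric boundary together. We achieve this by using diagrams shaped as long thin chains of convex polygons. The resulting count modulo $2$ does not depend on $w_1,\dots,w_g$, and it is odd for factorially many orderings of the boundary points.

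Several tools are borrowed. Describing curves by harmonic maps follows Krichever \cite{Kr} and Lang \cite{La}. Growing ovals out of solitary nodes is modelled on the theory of Harnack curves \cite{KO}. The treatment of the tropical evaluation map is in the spirit of \cite{GM}. We do not settle the existence of real curves of positive genus when all the points are in general position: the proof needs $n$ of them to lie on the toric boundary.

In Section \ref{s2} we define the invariants and reduce them to genus zero, assuming a compactness statement. That statement is proved in Section \ref{s3} by passing to tropical limits. Section \ref{s4} contains the tropical calculation in genus zero, and Section \ref{s5} the proof of Theorem \ref{main}.

\section{Invariants of index diagrams}\label{s2}

\subsection{Preparation}

\subsubsection{Boundary points}
We write $a\wedge b=a_1b_2-a_2b_1$. Let $v$ range over the primitive outer normals of $P$, called {\it directions}. Let $\ell_v$ be the lattice length of the corresponding side, so that $\sum\ell_vv=0$. The monomial $\chi_v=z_1^{-v_2}z_2^{v_1}$ is a coordinate on the corresponding toric divisor. A positive Menelaus configuration has $n_v=2d\ell_v/m$ distinct points $w$ on this divisor, with $\chi_v(w)>0$. Their {\it moments} $\lambda(w)=\frac m\pi\log\chi_v(w)$ satisfy
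\begin{equation}\label{men}
\textstyle\sum_w\lambda(w)=0,
\end{equation}
the sum being taken over all $n=\sum n_v$ points.

\subsubsection{Chains and their diagrams}
Let $\Pi$ be a convex lattice polygon whose oriented sides are the vectors $\ell_vv$.

\begin{definition}
A chain is a sequence $T_1,\dots,T_N$, $N\ge2$, of polygons with vertices in $2\Z^2$ such that
\begin{itemize}
\item $T_k$ is a translate of $\pm h_k\Pi$, where the sizes $h_k$ are even positive integers with sum $2d$;
\item $T_{k+1}$ is the image of $T_k$ under a homothety of negative ratio centered at a vertex $Q_k$ of $T_k$;
\item non-consecutive polygons are disjoint.
\end{itemize}
\end{definition}

Orient $\partial T_k$ so that its sides are the vectors $h_k\ell_vv$. Following these boundaries, and going straight through each $Q_k$, we trace one closed line $D$, the {\it diagram} of the chain. Its winding number is $\pm1$ inside each $T_k$. The maximal straight pieces of $D$ are called {\it runs}.

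Divide the runs into segments of lattice length $m$, called {\it steps}. Let $q_1,\dots,q_n=q_0$ be the consecutive division points, and put $a_i=q_i-q_{i-1}$. Each $Q_k$ occurs twice among the $q_i$, and there are no other repetitions. No $q_i$ lies in the interior of a step, and distinct steps do not overlap.

Let $H=\{\lambda\in\R^n:\sum\lambda_i=0\}$. For $\lambda\in H$ and $1\le k<N$, let $\Lambda_k(\lambda)$ be the sum of the $\lambda_i$ over the steps lying in $T_1\cup\dots\cup T_k$. We call $\lambda$ {\it regular} if all $\Lambda_k(\lambda)$ are non-zero and $\lambda_i\ne\lambda_{i+1}$ whenever $a_i=a_{i+1}$. The connected components of the set of regular vectors are convex cones, called {\it chambers}.

\subsubsection{Halves of maximal curves}
Let $\Sigma$ be a compact Riemann surface of genus zero equipped with
\begin{itemize}
\item a boundary circle $O_0$ with marked points $t_1,\dots,t_n$, in the order given by the boundary orientation;
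\item {\it holes} $O_1,\dots,O_g$, each of which is either a further boundary circle or an interior marked point.
\end{itemize}
The holes and the arcs $(t_i,t_{i+1})$ of $O_0$ are called {\it faces}.

There is a unique bounded harmonic map $u:\Sigma\setminus\{t_i\}\to\R^2$ that equals $q_i$ on $(t_i,t_{i+1})$, is constant on each hole, and has zero flux through each hole. Indeed, by the Hopf lemma, a non-constant harmonic function cannot attain its maximum on a circle where it is constant and has zero flux. This {\it maximum principle} gives uniqueness. Existence follows, since the unknown constants satisfy a square linear system. The value of $u$ on a face $f$ is its {\it index} $p_f$.

Since the fluxes vanish, $u$ is the imaginary part of a holomorphic map $Z=X+\sqrt{-1}\,u$ to $\C^2$, unique up to a real translation. Let $\cM_g$ be the space of pairs $(\Sigma,Z)$. By Koebe's theorem, $\Sigma$ is a half-plane with $g$ disjoint discs of radii $\ge0$ removed. Thus $\cM_g$ is a manifold with corners of dimension $n-1+3g$. By uniqueness and normal families, $Z$ varies continuously on it, also when a radius tends to zero.

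In a real local coordinate $t$ at $t_i$, the map $Z+\frac{a_i}\pi\log t$ is holomorphic. So we can put
$$\lambda_i(Z)=\lim_{t\to 0}a_i\wedge X .$$
The form $du\wedge X=X_2\,du_1-X_1\,du_2$ is closed, because the exterior product of $dZ_1$ and $dZ_2$ is zero. It vanishes along the faces, and $\Sigma$ is planar. Hence
\begin{equation}\label{phi}
du\wedge X=d\phi
\end{equation}
for a function $\phi$ that is constant on each face. This function jumps by $\lambda_i(Z)$ at $t_i$. In particular, $\lambda(Z)\in H$.

\begin{lemma}\label{alg}
Suppose that all holes have indices in $\Z^2$. Then $\exp(\pi Z)$ extends to a real morphism from the double of $\Sigma$ to $\Tor(P)$, whose image cycle lies in $|\mathcal L_P^{\otimes2d}|$. It meets the toric boundary only at the $t_i$, with multiplicity $m$. The image of $t_i$ is the positive point of moment $\lambda_i(Z)$ on the divisor of direction $a_i/m$.
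\end{lemma}

{\bf Proof.} The map is real on the boundary, so it extends by reflection. Near $t_i$ its coordinates are units times $t^{-a_i}$. For $v=a_i/m$, the value of $\chi_v$ at $t_i$ is $(-1)^{v\wedge q_i}e^{\pi\lambda_i(Z)/m}$. The number $v\wedge q_i$ is even, since the line of the step contains a point of $2\Z^2$. \proofend

\subsection{The invariants}

Fix a linear function $s:\R^2\to\R$ that is injective on $\Z^2$. Fix lattice points $p_1,\dots,p_g$ in the interiors of polygons of the chain. We refer to the $p_j$ and the $q_i$ together as indices.

\begin{definition}\label{gate}
A gate is a pair of level lines of $s$, containing no index, with the following properties.
\begin{enumerate}
\item[(i)] Each of the two lines meets exactly two steps. The steps $a',a''$ that cross them in the direction of increasing $s$ are linearly independent.
\item[(ii)] Let $q,q'$ be indices with $s(q)<s(q')$ that are separated by one of the lines, and suppose that at least one of them is among the $p_j$. Then $q'-q$ lies in the open cone spanned by $a'$ and $a''$.
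\end{enumerate}
The sequence $p=(p_1,\dots,p_g)$ is separated if any two of its members are separated by both lines of some gate.
\end{definition}

From now on $p$ is separated. Given $y=(y_1,\dots,y_g)\in(\R^2)^g$, define
$$\rho_j=\pm\operatorname{dist}(y_j,X(O_j)),$$
with the plus sign if the loop $X(O_j)$ has non-zero winding number around $y_j$, and the minus sign otherwise. The function $\rho_j$ is continuous on $\cM_g$. It vanishes exactly when $y_j\in X(O_j)$, and it is non-positive when $O_j$ is a point.

\begin{proposition}\label{comp}
Let $K\subset H$ be a compact set of regular vectors, and let $R\in\R$. The subset of $\cM_g$ defined by
$$\lambda(Z)\in K,\qquad u(O_j)=p_j,\qquad \rho_j\le R\qquad(1\le j\le g)$$
is compact.
\end{proposition}

We prove this proposition in Section \ref{s3}.

For a regular $\lambda$, let $W_0(D,\lambda)\in\Z/2$ be the degree of the map $\lambda(Z):\cM_0\to H$ over $\lambda$. By Proposition \ref{comp} with $g=0$, it is well defined and constant on each chamber.

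For $0\le k\le g$, let $\cM^k\subset\cM_g$ be the stratum where $O_1,\dots,O_k$ are circles and the other holes are points. Fix $\eps>0$ and consider the map
$$F_k:\cM^k\to H\times\R^{2g}\times\R^k,$$
$$F_k=\big(\lambda(Z)-\lambda,\ (u(O_j)-p_j)_{j\le g},\ (\rho_j-\eps)_{j\le k}\big).$$
Its source and target have the same dimension. Its zero set is compact by Proposition \ref{comp}, since a circle with $\rho_j=\eps$ cannot shrink to a point. Define $W_g(D,p,\lambda,y)\in\Z/2$ to be the degree of $F_g$ over $0$.

\begin{theorem}\label{inv}
For every regular $\lambda$, every $y$ and every $\eps>0$,
$$W_g(D,p,\lambda,y)=W_0(D,\lambda).$$
If this invariant is odd, then there is $(\Sigma,Z)\in\cM_g$ with $\lambda(Z)=\lambda$, and with $u(O_j)=p_j$ and $y_j\in X(O_j)$ for all $j$.
\end{theorem}

\subsection{Proof of Theorem \ref{inv}}

For $k\ge1$, the union $\cM^k\cup\cM^{k-1}$ is a manifold with boundary $\cM^{k-1}$. Let $G$ be the map on it obtained from $F_k$ by dropping the last coordinate. Its restriction to the boundary is $F_{k-1}$.

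The set $\{G=0,\ \rho_k\le\eps\}$ is compact by Proposition \ref{comp}, and $\rho_k<\eps$ on the boundary. Approximate $G$ and $\rho_k$ by generic smooth maps on a compact neighborhood of this set. The set then becomes a compact one-dimensional manifold, bounded by the zeros of the perturbed $F_k$ and $F_{k-1}$. Hence $\deg F_k=\deg F_{k-1}$.

A point of $\cM^0$ consists of $\xi\in\cM_0$ and distinct interior points $\zeta_1,\dots,\zeta_g$ of a disc. We may allow the $\zeta_j$ to coincide: since the $p_j$ are distinct, this adds no zeros of $F_0$. The space $\cM_0$ is contractible, so we can deform the equations $u_\xi(\zeta_j)=p_j$ into $u_{\xi_0}(\zeta_j)=p_j$, with $\xi_0$ fixed. The zeros stay in a compact set, because $\xi$ does and $p_j\notin D$.

The degree of $u_{\xi_0}$ over $p_j$ is the winding number of $D$ around $p_j$, which is $\pm1$. Thus $\deg F_0=W_0(D,\lambda)$.

For the last assertion, take zeros of $F_g$ for $\eps\to0$ and apply Proposition \ref{comp}. \proofend

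\section{Tropical limits of halves of real curves}\label{s3}

In this section we prove Proposition \ref{comp}. The set in question is closed. Suppose that it contains a sequence $(\Sigma_\nu,Z_\nu)$ with no subsequence converging in $\cM_g$. We pass to subsequences freely and usually omit $\nu$.

\subsection{The limit graph}

We may assume that $\Sigma_\nu$ converges to a stable nodal bordered surface, that is, the doubles converge in the Deligne--Mumford sense (see \cite[Section 4]{Liu}). A boundary circle that shrinks is regarded as an interior marked point of the limit.

The maps $u$ are uniformly bounded by the maximum principle. So we may assume that $u$ and $dZ$ converge on each component, away from the special points. Near a boundary node, $\Sigma_\nu$ contains a rectangle $[0,l]\times[0,1]$ with $l\to\infty$, whose long sides lie on faces $f$ (lower) and $f'$ (upper). Let $\zeta$ be the complex coordinate on it. The Fourier expansion of $u$ gives
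\begin{equation}\label{neck}
dZ/d\zeta=p_{f'}-p_f+O(e^{-\pi\delta}),
\end{equation}
where $\delta\ge1$ is the distance to the short sides.

\begin{lemma}\label{nodes}
The limit has no interior nodes, and $p_f\ne p_{f'}$ at every boundary node.
\end{lemma}

{\bf Proof.} An interior node gives a closed curve in $\Sigma_\nu$ on which the oscillation of $u$ tends to zero. By stability, its side not containing $O_0$ has at least two holes. By the maximum principle their indices coincide, which is impossible.

Suppose that $p_f=p_{f'}$ at a boundary node. Let $\gamma$ be the middle cross-section of the rectangle. By (\ref{neck}), $dZ\to0$ on $\gamma$.

If $f=f'$, then $\gamma$ and a piece of $f$ cut off a region containing no $t_i$. By stability it contains a hole other than $f$. By the maximum principle the index of this hole is $p_f$, which is impossible.

If $f\ne f'$, then $f$ and $f'$ are the two arcs with index $Q_k$, for some $k$. Take $z\in\gamma$. Since $\int_\gamma du=0$, formula (\ref{phi}) gives
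$$\pm\Lambda_k(\lambda(Z))=\int_\gamma du\wedge(X-X(z))\longrightarrow0 .$$
This contradicts the regularity of the vectors of $K$. \proofend

Let $\Gamma$ be the connected graph with a vertex $V$ for each component $\Sigma_V$, an {\it edge} for each node, and an {\it end} for each $t_i$. An oriented edge has the non-zero {\it slope} $p_{f'}-p_f$ of (\ref{neck}). The end $t_i$, oriented outwards, has slope $a_i$. Along a boundary circle of $\Sigma_V$, the index jumps at each special point by the outgoing slope. Hence these slopes sum to zero on every circle.

Choose a non-special point $z_V\in\Sigma_V$, and put $X_V=X_\nu(z_V)$. For an edge $e$ from $V$ to $V'$ with slope $b_e$, formula (\ref{neck}) gives
\begin{equation}\label{edge}
X_{V'}-X_V=l_e\,b_e+O(1),\qquad l_e\to\infty .
\end{equation}
Put $L=\max_V|X_V|$. If $L$ were bounded, $\Gamma$ would have no edges and a subsequence would converge in $\cM_g$. So we may assume that $L\to\infty$ and $X_V/L\to x_V$, where $\max|x_V|=1$. Then $x_{V'}-x_V$ is a non-negative multiple of $b_e$.

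Normalize $\phi$ to vanish on one arc. It is then bounded on all arcs. If two faces $f,f'$ meet $\Sigma_V$, then (\ref{phi}) gives $\phi(f')-\phi(f)=(p_{f'}-p_f)\wedge X_V+O(1)$. Therefore the limits $\mu_f=\lim\phi(f)/L$ exist, and
\begin{equation}\label{mu}
\mu_{f'}-\mu_f=(p_{f'}-p_f)\wedge x_V,\qquad\mu_f=0\ \text{ for every arc }f .
\end{equation}
In particular, in the limit every end and every edge between two arcs lies on the line through the origin spanned by its slope.

\subsection{Two properties of the limit}

\begin{lemma}\label{nonzero}
Some hole has $\mu_f\ne0$.
\end{lemma}

{\bf Proof.} Suppose that all $\mu_f$ vanish. Let $x$ be one of the $x_V$ of norm $1$. At a vertex with $x_V=x$, formula (\ref{mu}) shows that the indices of all faces lie on one line parallel to $x$.

An edge leaving such a vertex in the direction $+x$ leads to another vertex with $x_V=x$, by maximality of the norm. By (\ref{edge}) it strictly increases $\langle X_V,x\rangle$. So we can choose $V$ with $x_V=x$ such that all edges leave $V$ in the direction $-x$.

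Every boundary circle of $\Sigma_V$ carrying special points must then carry an end of direction $+x$. Since $\Sigma_\nu$ is planar, all ends of $V$ lie on one circle. So exactly one circle carries special points. The indices along it span a segment, which is covered by the steps corresponding to the ends of direction $+x$. Since steps do not overlap, there are no other ends at $V$.

Suppose that there are at least two ends. Then two of them correspond to consecutive steps $a_i=a_{i+1}$ of a run. The limit of $x\wedge u$ is constant on $\Sigma_V$, and hence $x\wedge(Z-Z(z_V))$ tends to zero there. It follows that $\lambda_i(Z)-\lambda_{i+1}(Z)\to0$, contrary to regularity.

Suppose that there is one end. Then the segment is a step. Its interior contains no index, so the circle has exactly one node. Any further hole of $\Sigma_V$ would have its index on this step, by the maximum principle, whereas $p_j\notin D$. Thus $\Sigma_V$ is a disc with two special points, contrary to stability. \proofend

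\begin{lemma}\label{invis}
If an edge lies between two holes, then $s(x_V)\le0$ at both of its vertices.
\end{lemma}

{\bf Proof.} Take a gate separating the two holes. Consider the edges and ends whose two indices lie on opposite sides of the first line of the gate. Orient them so that $s$ is positive on their slopes.

At each vertex, as many of them enter as leave. They form no oriented cycle, by (\ref{edge}). By Definition \ref{gate}(i), exactly one incoming end and one outgoing end are among them. Hence they form a single path $\gamma'$, which terminates in the end of slope $a'$. The function $s(x_V)$ is non-decreasing along it. The second line gives in the same way a path $\gamma''$ terminating in the end of slope $a''$. The given edge belongs to both paths.

Suppose that a vertex $V_0$ of this edge has $s(x_{V_0})>0$. Write $x_V=\alpha_Va'+\beta_Va''$. Go backwards along $\gamma'$ from its last vertex to $V_0$. We remain in the half-plane $s>0$, and at the last vertex $\beta_V=0$.

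An edge between two arcs lies on a line through the origin, so it multiplies $x_V$ by a positive number. Any other edge has its slope in the cone of $a'$ and $a''$, by Definition \ref{gate}(ii). So going backwards along it does not increase $\beta_V$.

Thus $\beta_{V_0}\le0$. Using $\gamma''$ we get $\alpha_{V_0}\le0$. Then $s(x_{V_0})\le0$, a contradiction. \proofend

\subsection{Proof of Proposition \ref{comp}}

By Lemma \ref{nonzero}, either $\max\mu_f>0$ or $\min\mu_f<0$. We treat the first case; the second is the same with minima in place of maxima. Let $J$ be the set of faces on which $\mu$ is maximal. They are all holes.

\smallskip
{\bf(1)} {\it If a face of $J$ meets $\Sigma_V$, then $x_V\ne0$.}

Suppose that $x_V=0$. By (\ref{mu}), all faces at $V$ belong to $J$. So $V$ has no ends, and the slopes of its edges sum to zero. Since $s$ is injective on $\Z^2$, some edge $e$ leaves $V$ with $s(b_e)>0$. It lies between two holes. By Lemma \ref{invis}, its other vertex $V'$ also has $x_{V'}=0$. We can repeat the argument indefinitely. But $s(X_V)$ strictly increases each time, and $\Gamma$ is finite.

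\smallskip
{\bf(2)} {\it Some edge lies between a face of $J$ and a face outside $J$.}

Suppose not, and let a face of $J$ meet $\Sigma_V$. It is either an interior marked point of $\Sigma_V$ or lies on a boundary circle all of whose faces belong to $J$. By (\ref{mu}), the limit harmonic function $u\wedge x_V$ attains its maximum at this point, or on this whole circle. Its flux through the circle is zero, since $X$ is single-valued. So the function is constant, and all faces at $V$ belong to $J$. As $\Gamma$ is connected, all faces belong to $J$. This is false for the arcs.

\smallskip
{\bf(3)} Let $O_j\in J$ be adjacent to an edge as in (2). The loop $X(O_j)/L$ converges to a closed polygonal line through some of the points $x_V$. Each of its sides follows an edge $e$ between $O_j$ and a face $f$, with slope $b_e=p_f-p_j$. By (\ref{mu}), at each point $x$ of this side
\begin{equation}\label{turn}
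b_e\wedge x=\mu_f-\mu_{O_j}\le0,
\end{equation}
and the inequality is strict for at least one edge.

This line avoids the origin. Its vertices do so by (1). If the origin were an interior point of a side, then $f\in J$ by (\ref{turn}), and one vertex of the side would have $s>0$. This contradicts Lemma \ref{invis}.

By (\ref{turn}), the polar angle is monotone along the line. If the winding number around the origin were zero, the line would lie on a single ray $\R_{>0}\,x$. Summing (\ref{edge}) around $O_j$ would give $\sum l_e\,b_e\wedge x=O(1)$. This is impossible, since all terms are non-positive and one of them tends to $-\infty$.

Consequently, for large $\nu$ the loop $X(O_j)$ has non-zero winding number around $y_j$, and its distance from $y_j$ tends to infinity. This contradicts $\rho_j\le R$. \proofend

\section{Tropical calculation in genus zero}\label{s4}

\begin{theorem}\label{odd}
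For every chain, there is a chamber on which $W_0(D,\lambda)=1$ and all $\Lambda_k(\lambda)$ are positive.
\end{theorem}

\subsection{Planar tropical curves}

Let $E$ be any closed polygonal line, not contained in a line, with consecutive steps $b_1,\dots,b_M$. Denote by $\cT(E)$ the space of parameterized rational plane tropical curves with ends of slopes $b_1,\dots,b_M$, whose tree embeds in a disc with the ends in this cyclic order. Edges of slope zero are allowed. The regions of the disc correspond to the vertices of $E$, and the slope of an edge is the difference of the two adjacent vertices.

The space $\cT(E)$ is a fan homeomorphic to $\R^{M-1}$. Its maximal cones correspond to trivalent trees. Define
$$\Ev:\cT(E)\to\{\lambda\in\R^M:\textstyle\sum\lambda_i=0\},\qquad\Ev_i=b_i\wedge x,$$
where $x$ is any point of the $i$-th end. This map is linear on each cone. A value is {\it generic} if it lies in no lower-dimensional image of a cone.

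\begin{lemma}\label{corr}
For generic regular $\lambda$, the invariant $W_0(D,\lambda)$ is the parity of $\Ev^{-1}(\lambda)\subset\cT(D)$.
\end{lemma}

{\bf Proof.} Represent a point of $\cM_0$ on the upper half-plane with $t_1=0$, $t_n=\infty$ and $t_{i+1}-t_i=e^{-\pi\sigma_i}$ for $i\le n-2$. Then
$$X=X_0-\frac1\pi\sum_{i<n}a_i\log|t-t_i|,$$
and for $i<j<n$
$$-\frac1\pi\log|t_i-t_j|=\min(\sigma_i,\dots,\sigma_{j-1})+O(1).$$
Take the planar tree rooted at the $n$-th end in which the paths to the $i$-th and $j$-th ends separate at height $\sigma_{ij}=\min(\sigma_i,\dots,\sigma_{j-1})$. Map the point of height $\sigma$ on the path to the $i$-th end to $X_0+\sum_{j<n}a_j\min(\sigma,\sigma_{ij})$, where $\sigma_{ji}=\sigma_{ij}$ and $\sigma_{ii}=\infty$. This is compatible with rescaling $t$. It gives a homeomorphism $\cM_0\to\cT(D)$ under which $\lambda(Z)-\Ev$ is bounded.

The map $\Ev$ is homogeneous, and it is proper over a neighborhood of $\lambda$. By the linear homotopy, $\lambda(Z)$ and $\Ev$ have the same degree over $R\lambda$ for large $R$. Finally, $R\lambda$ and $\lambda$ lie in the same chamber. \proofend

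\begin{lemma}\label{ker}
If $\Ev$ is not proper on a closed maximal cone, then the corresponding tree has one of the following:
\begin{enumerate}
\item[(a)] an edge of slope zero;
\item[(b)] a vertex with two ends of the same direction;
\item[(c)] a vertex with an end $b_i$ such that the opposite region corresponds to a vertex of $E$ lying in the interior of the step $b_i$.
\end{enumerate}
\end{lemma}

{\bf Proof.} The cone contains a non-zero curve with $\Ev=0$. By the balancing condition, $b\wedge x=0$ at every point $x$ of every edge or end of slope $b$. Some vertex is not at the origin; let $x$ be a farthest vertex position.

Suppose that (a) fails. As in Lemma \ref{nonzero}, there is a vertex at $x$ from which no edge leaves in the direction $+x$. Its three slopes are parallel to $x$. Either two of them or one of them point in the direction $+x$, and these are ends. This gives (b) or (c), respectively. \proofend

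\subsection{Proof of Theorem \ref{odd}}

{\bf(1)} Let $E_0$ be the line $D$ with the runs taken as steps. Its vertices are distinct, none of them lies inside a step, and consecutive steps are not parallel. By Lemma \ref{ker}, $\Ev$ is proper for any line with these three properties. We claim that its degree for $E_0$ is odd.

We simplify the last polygon of the chain by two kinds of moves.
\begin{itemize}
\item If it has at least four vertices, take consecutive vertices $A,B,B'$ different from the gluing point, and slide $B$ along $[A,B]$ to $A$.
\item If it is a triangle and is not the only polygon, shrink it homothetically to the gluing point.
\end{itemize}
The three properties hold during each move. They also hold for the line $E'$ obtained at its end by deleting the collapsed step. That step has a constant unit direction $b$. If $b',b''$ are the steps of $E'$ at the place of the collapse, then $b\wedge b'$ and $b\wedge b''$ have opposite signs, by convexity.

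Replace the coordinate of $\Ev$ for the collapsing step by $b\wedge x$, and omit one of the other coordinates, which is determined by the rest. We obtain a continuous family of homogeneous maps $\R^{M-1}\to\R^{M-1}$, defined up to and including the final moment.

At that moment, a point of the source is a curve of $\cT(E')$ with a marked point on the path joining the ends $b'$ and $b''$. The map records $\Ev$ for $E'$ and the value of $b\wedge x$ at the marked point. If all these vanish, the curve has a single vertex at the origin, and the marked point is at this vertex. So every map of the family is proper, and the degree is constant.

The path joining the ends $b'$ and $b''$ crosses a generic line of direction $b$ an odd number of times. Hence a move preserves the parity of the degree. The moves end with a single triangle, for which $\Ev$ is a linear isomorphism. The claim follows.

\smallskip
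{\bf(2)} We pass from $E_0$ to $D$ by adding the division points one at a time. For an intermediate line $E$, identify a value of $\Ev$ with a vector of $H$, by distributing each coordinate equally among the corresponding steps of $D$. We show by induction that some generic value with all $\Lambda_k>0$ has an odd number of preimages.

For $E_0$, put $1$ on a run contained in $T_1$, put $-1$ on a run contained in $T_N$, and put $0$ elsewhere. Then all $\Lambda_k$ equal $1$. Perturb this value and apply (1).

Let $E^+$ be obtained from $E$ by dividing one step in two. The values for $E$ form a hyperplane $H'$ in the space of values for $E^+$. Let $\lambda^0\in H'$ be given by the induction hypothesis. After a small perturbation, it lies in general position in $H'$. Take a short generic segment $I$ crossing $H'$ at $\lambda^0$.

The preimage of $I$ in $\cT(E^+)$ meets only maximal cones and their facets, and each facet belongs to two maximal cones. So this preimage is a piecewise linear one-dimensional manifold. Its boundary lies over $\partial I$, and it has finitely many unbounded ends.

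These ends lie in cones described by Lemma \ref{ker}. In cases (a) and (c) the coincidence occurs at some $Q_k$, and the balancing condition gives $\Lambda_k=0$ on the image of the cone. So the image misses $I$. In case (b) the two ends lie on one line. The image can then meet $I$ only if they are the two new ends.

In the cones of this last kind, the preimage of $I$ consists of the curves in $\Ev^{-1}(\lambda^0)\subset\cT(E)$, with the relevant end split in two at an arbitrary point. This gives one ray for each such curve, hence an odd number of rays. Therefore one endpoint of $I$ has an odd number of preimages, which completes the induction.

It remains to apply Lemma \ref{corr}. \proofend

\section{Lower bounds}\label{s5}

In this section, constants depend only on $P$, and $d$ is large.

\subsection{Construction of chains}

\begin{lemma}\label{chain}
There are constants $c>0$ and $r_0$ such that, for any two directions $v^+,v^-$ and any $g\le cd$, there is a chain with the following properties:
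\begin{enumerate}
\item[(i)] every run has at most $r_0$ steps;
\item[(ii)] the side of $T_1$ of direction $v^+$ and the side of $T_N$ of direction $v^-$ are runs;
\item[(iii)] there are $g$ polygons of the chain, each containing interior lattice points of all classes modulo $2\Z^2$, such that any choice of one interior lattice point in each of them is separated.
\end{enumerate}
\end{lemma}

{\bf Proof.} We first choose $s$ and a {\it block} of polygons that starts with $\Pi$. Let $V_-$ and $V_+$ be the vertices of $\Pi$ at which $s$ is minimal and maximal.

Suppose that $\Pi$ has $\kappa\ge4$ sides. As $s$ rotates to $-s$, the number of sides along which it increases passes from some $k$ to $\kappa-k$, changing by at most one at a time. So we can choose $s$ for which $V_-$ and $V_+$ are not adjacent. The block consists of $\Pi$ and its reflection in the point $V_+$. Put $\tau=2(V_+-V_-)$.

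If $\Pi$ is a triangle, use affine coordinates in which its consecutive vertices are $(0,0),(1,0),(1,1)$. Put $s=\sqrt2\,x_1+x_2$ and $\tau=(4,2)$. The block consists of $\Pi$ and the triangles with vertices
$$\{(1,1),(1,2),(2,2)\},\quad\{(2,2),(3,2),(3,3)\},\quad\{(3,2),(3,1),(4,2)\}.$$

In both cases, the translates of the block by multiples of $\tau$ occupy consecutive strips between level lines of $s$, and they are glued as required in a chain. The open strip spanned by $\Pi$ meets no other polygon. The vector $\tau$ lies in the open cone of two sides of $\Pi$ along which $s$ increases. No side of $\Pi$ contains all the vertices at which gluings occur, so the runs have bounded length.

Dilate by a large even constant $h$. Take consecutive blocks, followed by one translate of $h'\Pi$ glued at its vertex $V_-$, where $h'$ is even and $h\le h'<5h$.

If the side of direction $v^+$ contains $V_+$, attach a polygon of size $2$ to the first polygon, at a vertex not on that side. Do the same at the other end if the side of direction $v^-$ contains $V_-$. For large $h$ these small polygons meet no others. The number of blocks and $h'$ can be chosen to make the total size $2d$. This gives (i) and (ii).

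For (iii), take the first polygons of the blocks with numbers $2Kj$, $1\le j\le g$, where $K$ is a large constant. For $1\le j<g$, take two level lines through the first polygon of the block with number $2Kj+K$, crossing the two sides mentioned above. They satisfy Definition \ref{gate}(i).

The whole chain stays within a bounded distance of a line of direction $\tau$. Any vector $q'-q$ as in Definition \ref{gate}(ii) has $s(q'-q)\ge(K-1)h\,s(\tau)$. For large $K$, its direction is therefore close to $\tau$, and it lies in the required cone. \proofend

\subsection{Orderings of the boundary points}

Fix a positive Menelaus configuration. A {\it labeling} of $D$ is a bijection between the steps and the points of the configuration that respects the directions. The moments of the points then define a vector $\lambda\in H$.

In each direction $v$, subtract from the $n_v$ moments their mean, and call the resulting numbers {\it labels}. The polygons $T_1,\dots,T_k$ contain the same fraction of the steps of every direction. So, by (\ref{men}), $\Lambda_k$ can be computed with labels in place of moments.

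Let $M^+>0$ be the largest of all labels, and $-M^-<0$ the smallest. Let $v^+$ and $v^-$ be their directions. Take the chain given by Lemma \ref{chain}.

\begin{lemma}\label{label}
At least $n!/C^d$ labelings give a regular vector $\lambda$ with $W_0(D,\lambda)=1$.
\end{lemma}

{\bf Proof.} In each direction $v$, number the steps from $1$ to $n_v$ in the order of the polygons $T_1,\dots,T_N$. The runs become intervals of positions. We have $\Lambda_k=\sum_vS_v$, where $S_v$ is the sum of the labels in the first $n_v(k)$ positions, and $n_v(k)$ is the number of steps of direction $v$ in $T_1\cup\dots\cup T_k$.

Choose a constant $r\ge r_0$ with two properties. If $Q_k$ is interior to the first run of some direction, then $n_v(k)\le r$ for all $v$. If $Q_k$ is interior to the last run of some direction, then $n_v-n_v(k)\le r$ for all $v$.

In each direction proceed as follows. Arrange the labels in decreasing order. Freeze the first label, the last label, and the labels within $2r$ positions of the change of sign. Permute the remaining positive labels arbitrarily, and likewise the remaining non-positive ones. This gives at least $(n_v-4r-2)!/2^{n_v}$ arrangements.

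Finally, reorder the labels inside each run so that consecutive ones satisfy the same inequalities as in the chamber of Theorem \ref{odd}. This operation is at most $r^n$-to-one. So we get at least $n!/C^d$ labelings, and it remains to check that they have all $\Lambda_k>0$.

In a given direction, let $\kappa$ be the number of positive labels and $B$ their sum. The other labels have sum $-B$. Note that $n_v\ge d$.

\smallskip
{\it Case 1: $Q_k$ is interior to no first run and no last run.} We show that every $S_v$ is positive. If the first $n_v(k)$ labels are all positive, this is clear. It is also clear if the remaining labels are all non-positive, since these include the smallest one.

Otherwise $Q_k$ is interior to the run that contains the change of sign, and this run is neither the first nor the last. Let $B^+$ and $-B^-$ be the sums of its positive and its non-positive labels. These are the labels of each kind closest to zero, so
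$$B^+\le B\min\Big(\frac r\kappa,\frac r{r+1}\Big),\qquad B^-\le B\min\Big(\frac r{n_v-\kappa},\frac r{r+1}\Big).$$
One of $\kappa$ and $n_v-\kappa$ is at least $d/2$. Hence
$$S_v\ge B-B^+-B^-\ge B\Big(\frac1{r+1}-\frac{2r}d\Big)>0 .$$

{\it Case 2: $Q_k$ is interior to a first run.} The labels occurring in $S_v$ come from the first $2r$ positions. Negative ones can occur only if $\kappa<2r$. In that case $B\le2rM^+$, and they are among the $2r$ non-positive labels closest to zero. Their total absolute value is at most
$$\frac{2rB}{n_v-\kappa}\le\frac{8r^2M^+}d .$$
On the other hand, the label $M^+$ lies on $T_1$, by Lemma \ref{chain}(ii). So $\Lambda_k>0$ for large $d$.

\smallskip
{\it Case 3: $Q_k$ is interior to a last run.} The argument of Case 2, with $M^-$ in place of $M^+$, shows that the labels on $T_{k+1},\dots,T_N$ have negative sum. This sum is $-\Lambda_k$. \proofend

\subsection{Proof of Theorem \ref{main}}

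We may assume that $c<1$. Consider a morphism from a smooth curve of genus $g'\le g$ that matches the boundary configuration. It is birational onto its image. Indeed, a covering of degree at least $2$ would be totally ramified at $n\ge3d$ points, and this forces $g'\ge n/2-1>g$.

The images of such morphisms form a family of dimension at most $g'$. This is the standard estimate (compare \cite[Section 2]{IS2}). A first-order deformation with fixed boundary points, contracted with $d\log z_1\wedge d\log z_2$, gives a holomorphic differential on the curve, which vanishes only if the image does not move to first order.

Hence, for $(w_1,\dots,w_g)$ outside a proper algebraic subset, every such curve through all the $w_j$ has genus exactly $g$ and is non-singular at these points. Fix such points.

Choose one of the labelings of Lemma \ref{label} and one of the $g!$ numberings of the points $w_j$. By Lemma \ref{chain}(iii), we can write
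$$w_j=\exp\big(\pi(y_j+\sqrt{-1}\,p_j)\big),\qquad y_j\in\R^2,$$
where $p_j$ is an interior lattice point of the $j$-th chosen polygon. The sequence $p$ is separated.

Theorem \ref{inv} and Lemma \ref{alg} give a real curve that matches the boundary configuration and passes through all the $w_j$. Its genus is the number of holes that are circles, so all the holes are circles. The curve is therefore irreducible and maximal of genus $g$, and $w_j$ lies on the oval of index $p_j$.

The curve, a half of its normalization, and the choice of $t_1$ determine the labeling. They also determine the indices of the ovals, and hence the numbering of the points. So each curve is obtained at most $2n$ times. We get at least $n!\,g!/(2nC^d)$ curves. Since $(n+g)!\le2^{n+g}\,n!\,g!$ and $n+g=O(d)$, the theorem follows after enlarging $C$. \proofend

\end{document}
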